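\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=black,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\dd}{\,\mathrm d}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Optimal superexponential estimates]{Optimal superexponential estimates\\ for the square function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B(\lambda)$ be the supremum of $|\{f\ge\lambda\}|$ over mean zero functions on $[0,1)^d$ whose classical dyadic square function is at most $1$. We show that
\[
B(\lambda)\sim\kappa\,\lambda^{-\gamma}e^{-c\lambda^2},\qquad\lambda\to\infty,
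\]
and we find $c$ and $\gamma$ in every dimension. For $d\ge2$ the rate $c$ is strictly larger than the rate $2^{-d}$ of Ivanisvili and Treil, and $\gamma$ lies strictly between $0$ and the Gaussian value $1$.

More generally, for $\alpha$-homogeneous filtrations we find the best constant in the Ivanisvili--Treil exponential inequality. We also determine the extremal distribution function up to a factor $e^{O(\alpha)}$, uniformly in all $\lambda\ge0$ and all $0<\alpha\le1/2$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Setup}
Let $(\cF_k)_{k\ge0}$ be an atomic filtration that generates the $\sigma$-algebra of a probability space, with $\cF_0$ trivial. We write $|A|$ for the measure of a set and $\E$ for the expectation. The children of an atom of $\cF_k$ are the atoms of $\cF_{k+1}$ contained in it. The filtration is \emph{$\alpha$-homogeneous}, $0<\alpha\le1/2$, if each child carries at least the fraction $\alpha$ of the measure of its parent.

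In the \emph{$n$-adic} filtration each atom has $n$ children of equal measure, so $\alpha=1/n$. The dyadic cubes in $[0,1)^d$ form the $2^d$-adic filtration.

Throughout the paper
\[
\beta:=1-\alpha,\qquad r:=\beta/\alpha\ge1 .
\]
The letter $C$ and the symbol $O(\cdot)$ refer to absolute constants.

\subsection{The square function and its extremal tail}
For a real $f\in L^1$ put $f_k=\E(f\mid\cF_k)$ and
\[
Sf:=\Bigl(\sum_{k\ge0}|f_{k+1}-f_k|^2\Bigr)^{1/2}.
\]
We study the function
\[
B_\alpha(\lambda):=\sup\bigl\{|\{f-\E f\ge\lambda\}|:\ \|Sf\|_\infty\le1\bigr\},\qquad\lambda\ge0,
\]
where the supremum is also taken over all $\alpha$-homogeneous filtrations. For $\alpha=1/n$ we denote by $\widetilde B_\alpha\le B_\alpha$ the same supremum for the $n$-adic filtration alone.

\subsection{Known superexponential estimates}
The inequality of Chang, Wilson and Wolff \cite{CWW} gives $B_{1/2}(\lambda)\le e^{-\lambda^2/2}$. Nazarov, Vasyunin and Volberg \cite{NVV} computed $B_{1/2}$ on $[0,1]$, where its derivative jumps on a dense set. For $\lambda>\sqrt3$ they found it up to a multiplicative constant. It has the order $\lambda^{-1}e^{-\lambda^2/2}$ of the Gaussian tail; for Rademacher sums the factor $\lambda^{-1}$ goes back to Pinelis \cite{P}.

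For general $\alpha$, Ivanisvili and Treil \cite{IT} proved that
\begin{equation}\label{IT}
\E\exp\bigl(f-(Sf)^2/(4\alpha)\bigr)\le e^{\E f}
\end{equation}
when $Sf$ is bounded, and deduced that $B_\alpha(\lambda)\le e^{-\alpha\lambda^2}$. They showed that the constant $\alpha$ is optimal for $\alpha=1/2$, and optimal to first order as $\alpha\to0$. They also observed that the best constant in \eqref{IT} is determined by two-point distributions, but did not evaluate it.

Without any homogeneity, Stolyarov, Vasyunin, Zatitskiy and Zlotnikov \cite{SVZZ1,SVZZ2} proved the sharp tail bound $\frac12e^{1-\lambda}$. For small $\alpha$ this is better than $e^{-\alpha\lambda^2}$ until $\lambda$ is about $1/\alpha$.

In this paper we describe $B_\alpha$ for all $\alpha$ and $\lambda$, including the passage from exponential to superexponential decay.

\subsection{An example}\label{s:example}
The following martingale is taken from \cite{IT}. At each step it gains $1$ with probability $\beta$ and loses $r$ with probability $\alpha$. It stops after the first loss, or after $N$ steps. Then $(Sf)^2\le N+r^2$, so
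\begin{equation}\label{example}
B_\alpha\bigl(N/\sqrt{N+r^2}\bigr)\ge\beta^N ,
\end{equation}
and the same holds for $\widetilde B_\alpha$. Hence the correct coefficient of $\lambda^2$ lies between $\alpha$ and $\ln(1/\beta)$. For $\alpha<1/2$ it turns out to be neither of these numbers. The martingales that attain it continue after a loss, and adjust the size of each step to what has happened so far.

\section{Main results}
For $\alpha<1/2$ let $a\in(0,1)$ and $c=c_\alpha$ be defined by
\begin{equation}\label{def-ac}
c=\frac1{a(2-a)}\ln\frac{1+ra}{1+(r-1)a}
 =\frac1{ra(2+ra)}\ln\frac{1+(r-1)a}{1-a}.
\end{equation}
By Proposition \ref{p:step} there is exactly one such pair. For $\alpha=1/2$ put $a=0$ and $c=1/2$. In both cases let
\begin{equation}\label{def-gamma}
\gamma=\gamma_\alpha:=2c\,(1-a)(1+ra)\bigl(1+(r-1)a\bigr).
\end{equation}
We will see that $\alpha<c_\alpha<\ln(1/\beta)$ and $0<\gamma_\alpha<1$ for $\alpha<1/2$. Here are some approximate values, which are not used in the proofs.
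\[
\begin{array}{c|cccc}
\alpha&1/2&1/3&1/4&1/8\\ \hline
c_\alpha&0.5&0.3835&0.2834&0.1335\\
\gamma_\alpha&1&0.70&0.38&0.024
\end{array}
\]

The first theorem is the optimal form of \eqref{IT}.

\begin{theorem}\label{t:exp}
For any $\alpha$-homogeneous filtration and any $f\in L^1$,
\begin{equation}\label{exp}
\E\exp\bigl(f-(Sf)^2/(4c_\alpha)\bigr)\le e^{\E f}.
\end{equation}
For each $\alpha\in(0,1/2]$ the constant $c_\alpha$ is the largest possible. For $\alpha=1/n$ it is the largest possible already for the $n$-adic filtration.
\end{theorem}

Applying \eqref{exp} to $2c_\alpha\lambda f$ gives $B_\alpha(\lambda)\le e^{-c_\alpha\lambda^2}$. This has the right rate, but it still misses a power of $\lambda$ and a factor exponentially small in $1/\alpha$. To recover them, define the continuous function
\begin{equation}\label{def-G}
G_\alpha(\lambda):=
\begin{cases}
1-\lambda/2,&0\le\lambda\le1,\\[3pt]
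\dfrac12\Bigl(\dfrac{2r-\lambda}{2r-1}\Bigr)^{2r-1},&1\le\lambda\le r,\\[9pt]
G_\alpha(r)\,(r/\lambda)^{\gamma_\alpha}\,e^{-c_\alpha(\lambda^2-r^2)},&\lambda>r.
\end{cases}
\end{equation}
Our main result is a two-sided estimate with no restriction on the parameters.

\begin{theorem}\label{t:main}
There is an absolute constant $C$ such that for all $0<\alpha\le1/2$ and all $\lambda\ge0$,
\begin{equation}\label{main}
e^{-C\alpha}G_\alpha(\lambda)\le B_\alpha(\lambda)\le e^{C\alpha}G_\alpha(\lambda).
\end{equation}
For $\alpha=1/n$ the same holds for $\widetilde B_\alpha$. The upper bound remains true if $f$ is replaced by $\sup_kf_k$ in the level set.
\end{theorem}

In particular, for the dyadic square function on $[0,1)^d$, formula \eqref{def-G} gives the extremal tail with relative error $O(2^{-d})$, for all $\lambda$ at once. For fixed $\alpha$ one can say more.

\begin{theorem}\label{t:limit}
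For all $\alpha\in(0,1/2)$ outside a countable set, the limit
\[
\kappa_\alpha:=\lim_{\lambda\to\infty}\lambda^{\gamma_\alpha}e^{c_\alpha\lambda^2}B_\alpha(\lambda)
\]
exists, and $\kappa_\alpha=e^{1/2+O(\alpha)}(e/4)^r$. No $\alpha=1/n$ with $n\ge3$ is exceptional, and for these $\alpha$ the statement also holds for $\widetilde B_\alpha$.
\end{theorem}

This gives the asymptotic formula of the abstract for $d\ge2$. The case $d=1$ is due to \cite{NVV}.

\section{Proof of the exponential estimate}
\subsection{Proof of Theorem \ref{t:exp}}
A \emph{step} is a mean zero random variable that takes each of its values with probability at least $\alpha$. On each atom of $\cF_k$ the difference $f_{k+1}-f_k$ is a step. We denote by $\xi_t$ the step equal to $t$ with probability $\beta$ and to $-rt$ with probability $\alpha$.

\begin{proposition}\label{p:step}
For $\alpha<1/2$ the system \eqref{def-ac} has exactly one solution with $0<a<1$. For every $\alpha\le1/2$ and every step $X$,
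\begin{equation}\label{step}
\E\exp\bigl(X-X^2/(4c)\bigr)\le1 .
\end{equation}
If $c$ is replaced by a larger number, \eqref{step} fails for some $X=\xi_t$.
\end{proposition}

By \eqref{step}, the sequence $\exp(f_k-(Sf_k)^2/(4c))$ is a supermartingale. Since $f_k\to f$ a.e.\ and $Sf_k\le Sf$, Fatou's lemma gives \eqref{exp}. The functions $f=f_1=\xi_t$ show that $c$ is optimal. So Theorem \ref{t:exp} follows from the proposition.

We begin with a reduction to the steps $\xi_t$. It adapts the convexity argument of \cite[Section 3]{IT}, and will be used again for a different function.

\begin{lemma}\label{l:two}
Let $g$ be defined on an interval $I\supset[-r,1]$, be nondecreasing to the left of $1$, and attain its maximum at $1$. Suppose that $g$ is convex on $[-r,z]$ and concave on $[z,1]$ for some $z\in[-r,1]$. Then for any step $s$ with values in $I$,
\[
\E g(s)\le\sup_{0\le t\le1}\E g(\xi_t).
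\]
\end{lemma}

\begin{proof}
Replace $s$ by $\min(s_+,1)-\theta s_-$, where $\theta\in[0,1]$ is chosen to keep the mean zero. This is again a step, and $g(s)$ does not decrease. So we may assume that $s\le1$. If a mean zero distribution on $(-\infty,1]$ has mass at least $\alpha$ at a point $y$, then $\alpha y+\beta\ge0$, that is, $y\ge-r$. In particular $s\ge-r$.

If $s\ge z$, Jensen's inequality gives $\E g(s)\le g(0)=\E g(\xi_0)$. Otherwise the event $\{s<z\}$ has probability $p\ge\alpha$, and
\[
y:=z-\alpha^{-1}\E(z-s)_+\le\min s .
\]
Replace the distribution of $s$ on this event by mass $\alpha$ at $y$ and mass $p-\alpha$ at $z$. The mean is unchanged, so $y\ge-r$. By convexity on $[y,z]$, the expectation of $g$ does not decrease. The remaining mass $\beta$ now lies in $[z,1]$. By concavity we can move it to its barycenter, which is $t=-y/r\in[0,1]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:step}]
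Let $r>1$. As $a\to0$, the first expression in \eqref{def-ac} minus the second is asymptotic to $(r^2-1)a^2/12>0$. As $a\to1$, this difference tends to $-\infty$. Hence a solution $(a,c)$ exists. Fix one and put
\begin{equation}\label{notation}
h(s):=2s-s^2,\qquad \f(s):=e^{ch(s)},\qquad F(t):=\E\f(\xi_t).
\end{equation}
The system \eqref{def-ac} says that
\begin{equation}\label{values}
\f(a)=\frac{1+ra}{1+(r-1)a},\qquad \f(-ra)=\frac{1-a}{1+(r-1)a}.
\end{equation}
For $0\le t<1$ we have
\begin{align}\label{Fprime}
F'(t)&=2c\beta\bigl[(1-t)\f(t)-(1+rt)\f(-rt)\bigr]\\
&=2c\beta(1+rt)\f(-rt)\bigl(e^{\psi(t)}-1\bigr),\notag
\end{align}
where
\[
\psi(t):=\ln\frac{1-t}{1+rt}+2c(1+r)t+c(r^2-1)t^2 .
\]
By \eqref{values}, $F(a)=1$ and $F'(a)=0$. Since $F(0)=1$, Rolle's theorem gives a further zero $b\in(0,a)$ of $F'$. Thus $\psi$ vanishes at $0,b,a$. Moreover,
\[
\psi'''(t)=-2(1-t)^{-3}-2r^3(1+rt)^{-3}\le-2 .
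\]
The remainder formula for polynomial interpolation therefore gives
\begin{equation}\label{psi}
\psi(t)=-w_0(t)\,t(t-b)(t-a),\qquad w_0(t)\ge1/3 .
\end{equation}
For $r=1$ and $c=1/2$ the function $\psi$ has a triple zero at $0$, so \eqref{psi} holds with $a=b=0$.

Hence $F$ decreases on $[0,b]$, increases on $[b,a]$ and decreases on $[a,1]$. So $F\le1$ on $[0,1]$, with equality only at $0$ and $a$. The ratio $\f''/\f=4c^2(1-s)^2-2c$ decreases for $s\le1$, so Lemma \ref{l:two} applies and yields
\begin{equation}\label{step2}
\E\f(s)\le1\qquad\text{for every step }s .
\end{equation}
This is \eqref{step} with $X=2cs$.

If $r>1$, equality holds for the nonzero step $X=2c\xi_a$. Thus $c$ is the largest constant in \eqref{step}. This determines $c$, and then $a$ is determined as the only point of $(0,1]$ where $F=1$. If $r=1$, no larger constant works for $X=\xi_t$ with small $t$, since $\cosh t=1+t^2/2+O(t^4)$.
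\end{proof}

\subsection{Properties of the extremal step}
We keep the notation \eqref{notation} for the rest of the paper.

\begin{lemma}\label{l:const}
We have
\[
\alpha\le\frac1r-\frac1{2r^2}\le c<\ln\Bigl(1+\frac1r\Bigr),\qquad
0<\gamma\le\min\{1,\,4r^2e^{-r/8}\}.
\]
If $r>1$, then $c>\alpha$ and $\gamma<1$.
\end{lemma}

\begin{proof}
The case $r=1$ is clear, so let $r>1$. The upper bound for $c$ follows from $\beta e^c<F(1)\le1$. Using $\ln(1+y)\ge2y/(2+y)$ in the first expression in \eqref{def-ac}, and then maximizing the denominator, we get
\[
c\ge\frac2{(2-a)(2+(2r-1)a)}\ge\frac{2r-1}{2r^2}>\frac1{r+1}=\alpha .
\]
By \eqref{psi} we have $\psi'(a)<0$. Direct differentiation gives
\[
\psi'(a)=\frac{(1+r)(\gamma-1)}{(1-a)(1+ra)},
\]
so $\gamma<1$. This proves the bound for $\gamma$ when $r\le6$.

For $r\ge6$ we have $\psi(1/2)\ge1+(r-1)/4-\ln(2+r)>0$, so $a>1/2$. Then \eqref{values} and $c\ge1/(2r)$ give $1-a\le r\f(-ra)\le re^{-r/8}$. Substitute this and $c\le1/r$ into \eqref{def-gamma}.
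\end{proof}

Since $F(a)=1$, the formula $\tE Y:=\E[\f(\xi_a)Y]$ defines the expectation for a tilted probability measure. The equality $F'(a)=0$ gives $\tE[\xi_a(1-\xi_a)]=0$. Together with $(\xi_a-a)(\xi_a+ra)=0$, this yields
\begin{equation}\label{mom1}
\sigma:=\tE h(\xi_a)=\tE\xi_a=\tE\xi_a^2=\frac{ra^2}{1+(r-1)a}.
\end{equation}
The second moment of a centered two-valued variable is minus the product of its values. Hence
\begin{equation}\label{mom2}
\tE\bigl[\xi_a^2(1-\xi_a)^2\bigr]=ra^2(1-a)(1+ra)=\frac{\gamma\sigma}{2c}.
\end{equation}
This identity is the source of the exponent $\gamma$.

We also need to know how fast $F$ drops below $1$. From now on $K$ denotes a number in $[1,e^{Cr}]$ that depends only on $r$ and may change from line to line. Such crude bounds suffice because $\gamma$ is exponentially small in $r$.

\begin{lemma}\label{l:gap}
For $0\le t\le1$ we have $1-F(t)\ge K^{-1}t^2(t-a)^2$.
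\end{lemma}

\begin{proof}
Write $F'(t)=-w(t)\,t(t-b)(t-a)$. By interpolation, $w\le\max_{[0,1]}|F^{(4)}|/6\le K$. On the other hand, $\f(-rt)\ge e^{-r-2}$ and $|e^\psi-1|\ge\frac12\min(1,|\psi|)$. So \eqref{Fprime} and \eqref{psi} give $w\ge1/K$.

The integrals of $|F'|$ over $[0,b]$ and $[b,a]$ are equal. The integrals of $|t(t-b)(t-a)|$ over these intervals are $b^3(2a-b)/12$ and $(a-b)^3(a+b)/12$. It follows that $b\ge a/K$ and $a-b\ge a/K$.

Now integrate $F'$ from $0$ if $t\le b$, and from $a$ otherwise:
\[
K\bigl(1-F(t)\bigr)\ge
\begin{cases}
(a-t)\int_0^ty(b-y)\dd y\ge(a-t)bt^2/6,&t\le b,\\[2pt]
t\int_t^a(y-b)(a-y)\dd y\ge t(a-b)(a-t)^2/6,&b\le t\le a,\\[2pt]
\int_a^ty(y-b)(y-a)\dd y,&t\ge a.
\end{cases}
\]
The first two cases give the claim directly. In the third, use $y-b\ge y/K$ and keep only the right half of the interval of integration.
\end{proof}

\section{Upper bounds for the distribution function}
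\subsection{The Bellman equation}
Let $B$ stand for either $B_\alpha$ or $\widetilde B_\alpha$, and let $G=G_\alpha$.

We may restrict the supremum defining $B$ to functions with $f=f_N$ for some $N$. Indeed, let $B^{\mathrm s}$ be the restricted supremum and let $0<\mu<\lambda$. Stopping when $f_k-\E f$ first reaches $\mu$ shows that
\[
|\{\sup\nolimits_kf_k-\E f\ge\lambda\}|\le B^{\mathrm s}(\mu)\qquad\text{whenever }\|Sf\|_\infty\le1 .
\]
Since $G$ is continuous, Theorems \ref{t:main} and \ref{t:limit}, including the maximal version, follow from the corresponding statements for $B^{\mathrm s}$. From now on $B=B^{\mathrm s}$.

For $\lambda\ge0$ and $|x|\le1$ put
\[
\lambda_x:=\frac{(\lambda-x)_+}{\sqrt{1-x^2}}\in[0,\infty],
\]
with $0/0=0$. All the tail functions below are taken to vanish at $\infty$. Let $B^{(N)}$ be the supremum over functions with $f=f_N$. Conditioning on the first step, and rescaling on each child, gives
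\begin{equation}\label{bellman}
B^{(N+1)}(\lambda)=\sup_X\E B^{(N)}(\lambda_X),\qquad B(\lambda)=\sup_X\E B(\lambda_X).
\end{equation}
Here $X$ runs over the steps with $|X|\le1$. In the $n$-adic case their probabilities must also be multiples of $1/n$. For $\alpha=1/2$ this is the equation studied in \cite{NVV}.

If $\lambda>1$, $u=\lambda^2$ and $s=\lambda x$, then
\begin{equation}\label{us}
u_s:=\lambda_x^2=\frac{(u-s)^2}{u-s^2}=u-h(s)+\frac{s^2(1-s)^2}{u-s^2}.
\end{equation}
As a function of $s$, this decreases for $s\le1$ and has its minimum $u-1$ at $s=1$. So the inequality $\lambda_x^2\ge\lambda^2-1$ holds for all $\lambda\ge0$.

Call a function $V\ge0$ a \emph{supersolution at $\lambda$} if $\E V(\lambda_X)\le V(\lambda)$ for all steps with $|X|\le1$. Put $J_\mu:=[\sqrt{(\mu^2-1)_+},\,\mu]$.

\begin{lemma}\label{l:comp}
If $V$ is a supersolution at every $\lambda>\mu$ and $B\le V$ on $J_\mu$, then $B\le V$ on $[\mu,\infty)$.
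\end{lemma}

\begin{proof}
For $\lambda>\mu$ we have $B^{(0)}(\lambda)=0$ and $\lambda_x\in J_\mu\cup(\mu,\infty]$. By \eqref{bellman} and induction, $B^{(N)}\le V$ on $(\mu,\infty)$ for all $N$.
\end{proof}

We now construct supersolutions for three ranges of $\lambda$.

\subsection{Small \texorpdfstring{$\lambda$}{lambda}}
The next bound does not use homogeneity and is contained in the results of \cite{SVZZ2}. We include a direct proof. It uses the inequality
\begin{equation}\label{elem}
\frac{1+y}{\sqrt{1-y^2}}\ge1-\ln(1-y),\qquad0\le y<1,
\end{equation}
which follows by comparing derivatives.

\begin{lemma}\label{l:small}
Let $V_0(\lambda)=1-\lambda/2$ on $[0,1]$ and $V_0(\lambda)=\frac12e^{1-\lambda}$ on $[1,\infty)$. Then $B\le V_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:comp} with $\mu=0$, it suffices to prove that $V_0(\lambda_x)\le V_0(\lambda)-V_0'(\lambda)x$ for $\lambda>0$. This is immediate for $|x|=1$, so let $|x|<1$.

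If $\lambda\le1$, the right side is $1-(\lambda-x)/2$. When $\lambda-x\le1$, use $\lambda_x\ge(\lambda-x)_+$. Otherwise $y:=\lambda-x-1\in(0,|x|]$, and \eqref{elem} gives $V_0(\lambda_x)\le(1-y)/2$, as required.

If $\lambda>1$, the right side is $(1+x)V_0(\lambda)$. For $x\le0$, \eqref{elem} gives $\lambda_x-\lambda\ge-\ln(1+x)$, as required. For $x>0$ put $\eta=(1-\lambda_x)_+\le x$. Since $\lambda\le x+(1-x^2/2)\lambda_x$, we have
\[
\ln\frac{V_0(\lambda_x)}{V_0(\lambda)}=\lambda-\lambda_x+\ln(1+\eta)-\eta
\le x-\frac{x^2}2(1-\eta)+\ln(1+\eta)-\eta .
\]
This is at most $\ln(1+x)$, because
\[
\int_\eta^x\frac{y\dd y}{1+y}\le\frac{x^2-\eta^2}{2(1+\eta)}\le\frac{x^2}2(1-\eta).\qedhere
\]
\end{proof}

\subsection{Intermediate \texorpdfstring{$\lambda$}{lambda}}
\begin{lemma}\label{l:mid}
Let $r\ge4$, $\delta=1/r$, and
\[
\tau(\lambda):=\min\Bigl\{\frac{2r-1-2\delta}{2r-\min(\lambda,r)},\ 2-2\delta\Bigr\},\qquad
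V_1(\lambda):=\frac12\exp\Bigl(-\int_1^\lambda\tau(y)\dd y\Bigr).
\]
Then $V_1$ is a supersolution at every $\lambda\ge4$.
\end{lemma}

\begin{proof}
Since $\tau$ is nondecreasing,
\[
V_1(\lambda_x)/V_1(\lambda)\le g(x):=\exp\bigl(\tau(\lambda)(\lambda-\lambda_x)\bigr).
\]
We show that $\E g(X)\le1$. The difference $\lambda-\lambda_x$ is nonincreasing in $\lambda$, and $\tau$ is constant on $[r,\infty)$. So we may assume that $4\le\lambda\le r$. Write $\tau=\tau(\lambda)=1+j$. Then
\begin{equation}\label{tau}
0\le j\le1-2\delta,\qquad \tau\lambda/2\ge jr+1/2+\delta .
\end{equation}
The function $H(\theta):=1+j(1-\theta)(1+2\delta\theta)$ is nonincreasing on $[0,1]$. We claim that
\begin{align}
g(-y)&\le1-yH(y),&&0\le y\le1,\label{neg}\\
g(x)&\le1+xH(rx),&&0\le x\le\delta.\label{pos}
\end{align}

By \eqref{elem} and $\lambda\ge4$, we have $\lambda_{-y}-\lambda\ge-\ln(1-y)-\frac32\ln(1-y^2)$. Since $j+2\delta j\le1$, the weighted arithmetic--geometric mean inequality gives
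\[
g(-y)\le(1-y)(1-y)^j(1-y^2)^{2\delta j}\le(1-y)(1-jy-2\delta jy^2).
\]
This is \eqref{neg}.

For $0\le x\le\delta$ put $k=j(1-rx)\in[0,1]$. From $\lambda_x\ge(\lambda-x)(1+x^2/2)$ and \eqref{tau} we get
\[
\ln g(x)\le\tau x-(jr+\tfrac12+\delta)x^2+x^3\le x-\tfrac12x^2+kx\le\ln(1+x)+kx .
\]
Since $x\le1/4$, it follows that
\[
g(x)\le(1+x)\bigl(1+k(e^x-1)\bigr)\le1+x+kx(1+2x).
\]
This is \eqref{pos}.

Next,
\[
\partial_x\lambda_x=\frac{\lambda x-1}{(1-x^2)^{3/2}},\qquad
\partial_x^2\lambda_x=\frac{\lambda+2\lambda x^2-3x}{(1-x^2)^{5/2}}.
\]
So $g$ increases up to $x=1/\lambda$ and decreases afterwards. On $[0,1/\lambda]$ we have $\tau(\partial_x\lambda_x)^2<3<\partial_x^2\lambda_x$, so $g$ is concave there. Thus $\bar g(x):=g(\min(x,1/\lambda))$ is concave on $[0,\infty)$, majorizes $g$ on $[0,1]$, and equals $g$ on $[0,\delta]$.

Let $X$ be a nonzero step with $|X|\le1$. Put $m=\E X_+=\E X_-$ and $\theta=\min(1,m/\alpha)$. The event $\{X>0\}$ has probability at most $\beta$, and $m/\beta\ge\delta\theta$. By Jensen's inequality, concavity and \eqref{pos},
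\[
\E\bigl(g(X_+)-1\bigr)\le\beta\bigl(\bar g(m/\beta)-1\bigr)\le m\,\frac{g(\delta\theta)-1}{\delta\theta}\le mH(\theta).
\]
Each value of $X$ has probability at least $\alpha$, so $X_-\le\theta$. By \eqref{neg},
\[
\E\bigl(g(-X_-)-1\bigr)\le-mH(\theta).
\]
Adding the last two estimates gives $\E g(X)\le1$.
\end{proof}

\subsection{Large \texorpdfstring{$\lambda$}{lambda}}
\begin{lemma}\label{l:large}
There exist $L\ge1$ and $u^*$, with
\[
\max\{2r^2+2,\ 1+L/\alpha\}\le u^*\le e^{Cr},
\]
such that $V_2(\lambda):=\lambda^{-\gamma}\exp(-c\lambda^2-L\lambda^{-2})$ is a supersolution whenever $\lambda^2\ge u^*$.
\end{lemma}

\begin{proof}
We choose $L$ at the end; the constants $K$ will not depend on it. Let $u=\lambda^2\ge\max\{2r^2+2,1+L/\alpha\}$, and put
\[
g(s):=V_2(\sqrt{u_s})/V_2(\sqrt u),\qquad|s|\le\lambda .
\]
We must show that $\E g(s)\le1$ for steps $s$. Since $c(u-1)^2\ge L$, the function $V_2$ decreases on $[\sqrt{u-1},\infty)$. So $g$ increases to the left of $1$ and is maximal at $1$.

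Put $\e=1/u$ and $\eta=L\e\le1$. By \eqref{us},
\begin{gather*}
\ln g=cv-\frac\gamma2\ln(1-\e v)-\frac{\eta\e v}{1-\e v},\\
v:=u-u_s=h(s)-\frac{\e s^2(1-s)^2}{1-\e s^2}.
\end{gather*}
Regard this as a function of independent variables $s\in[-r,1]$, $\e\in[0,(2r^2+2)^{-1}]$ and $\eta\in[0,1]$. We have $v\le1$, and both denominators are at least $1/2$. Hence $g\le e^3$, and the derivatives of $g$ and $\ln g$ in $(s,\e)$ of order at most five are bounded by $K$. Taylor's formula in $\e$ gives $\|\ln g-ch\|_{C^3[-r,1]}\le K\e$ and
\begin{equation}\label{taylor}
g=\f\cdot(1+\e p-\e\eta h)+\e^2\rho,\qquad p(s):=\frac\gamma2h(s)-cs^2(1-s)^2,
\end{equation}
where $\rho(0)=0$ and $\|\rho\|_{C^3[-r,1]}\le K$.

In particular, $g''/g$ is within $K\e$ of $4c^2(1-s)^2-2c$ in $C^1[-r,1]$. The latter function is at most $-c$ on $[1/2,1]$, and its derivative is at most $-4c^2$ on $[-r,1/2]$. So once $u\ge K$, the ratio $g''/g$ is negative on the first interval and decreasing on the second. Then Lemma \ref{l:two} applies, and it suffices to consider $s=\xi_t$ with $0<t\le1$.

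For $q\in C^3[-r,1]$ with $q(0)=0$, let
\[
N_q(t):=t^{-2}\,\E q(\xi_t)=\int_0^1(1-y)\,\E\bigl[\xi_1^2\,q''(yt\xi_1)\bigr]\dd y .
\]
The integral defines $N_q$ at $t=0$ as well, and shows that $\|N_q\|_{C^1[0,1]}\le K\|q\|_{C^3}$. By \eqref{mom1} and \eqref{mom2},
\begin{equation}\label{cancel}
N_{\f p}(a)=0,\qquad N_{\f h}(a)=\frac r{1+(r-1)a}\ge1 .
\end{equation}
For $r=1$, where $a=0$, these relations follow instead from $\f p=s+O(s^3)$ and $\f h=2s+s^2+O(s^3)$.

Combining \eqref{taylor}, \eqref{cancel} and Lemma \ref{l:gap}, we obtain, with one fixed $K$,
\[
\frac{\E g(\xi_t)-1}{t^2}\le-\frac{(t-a)^2}K+K\e|t-a|-\e\eta+K\e^2\le(K^3+K-L)\,\e^2 .
\]
Take $L=K^3+K$. Every lower bound imposed on $u$ is then at most $e^{Cr}$, and we let $u^*$ be the largest of them.
\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{t:main}}
On $[0,1]$ the bound is Lemma \ref{l:small}.

Consider next $[1,r]$. If $r<4$, the bound is trivial, since $\alpha>1/5$ and $G\ge1/C$ there. Let $r\ge4$. On $[1,r]$ we have $-(\ln G)'=(2r-1)/(2r-\lambda)$. This exceeds $\tau(\lambda)$ by at most $2\delta^2$ on $[1,r-1]$, and by at most $\delta$ on $[r-1,r]$. Hence $G\le V_1\le e^{3\delta}G$ on $[1,r]$. On $[1,4]$ we have $-(\ln G)'\le1+3\delta$, so $B\le V_0\le e^{9\delta}G$ there. Lemmas \ref{l:mid} and \ref{l:comp}, with $\mu=4$, now give
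\[
B\le e^{9\delta}V_1\le e^{12\delta}G\qquad\text{on }[1,r].
\]

On $[0,r]$ we have $|(\ln G)'|\le2$, and $J_r$ has length at most $1/r$. So $B\le e^{C\alpha}G(r)$ on $J_r$. By \eqref{us} and \eqref{step2}, the function $e^{-c\lambda^2}$ is a supersolution at every $\lambda>1$. Lemma \ref{l:comp} gives
\[
B(\lambda)\le e^{C\alpha}G(r)e^{-c(\lambda^2-r^2)}=e^{C\alpha}(\lambda/r)^\gamma G(\lambda),\qquad\lambda\ge r .
\]
By Lemma \ref{l:const}, $\gamma\ln u^*\le Cr\gamma=O(\alpha)$. This proves the bound for $\lambda\le\sqrt{u^*}$.

Finally, on $[r,\infty)$ the function $V_2$ is a constant multiple of $G(\lambda)e^{-L/\lambda^2}$. Lemmas \ref{l:large} and \ref{l:comp} give
\begin{equation}\label{window}
\sup_{[\mu,\infty)}\frac BG\le e^{L/(\mu^2-1)}\,\sup_{J_\mu}\frac BG,\qquad\mu^2\ge u^* .
\end{equation}
Take $\mu^2=u^*$ and recall that $L/(u^*-1)\le\alpha$.\hfill\qed

\section{Sharpness of the estimates}
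\subsection{Proof of the lower bound in Theorem \ref{t:main}}
We use the inequality $B(\lambda)\ge\E B(\lambda_X)$ from \eqref{bellman} and the monotonicity of $B$. In the $n$-adic case, only steps available in that filtration are used.

Take a step equal to $\pm1$ with equal probabilities. In the $n$-adic case with odd $n$, let it vanish on one child. This gives $B\ge\beta/2$ on $[0,1]$.

If $r<4$, then \eqref{example} with $N=40$ gives $B(5)\ge2^{-40}$. Since $G\le1$, the lower bound holds on $[0,r+1]$ in this case. So in the first two ranges below we assume that $r\ge4$, and write $\delta=1/r$.

\smallskip
\emph{The range $0<\lambda\le1$.} Define
\[
\mu_0=\lambda,\qquad\mu_{k+1}=\frac{\mu_k}{\beta\sqrt{1-\delta^2\mu_k^2}},
\]
and let $N$ be the index with $\mu_N\le1<\mu_{N+1}$. Then $\mu_N\ge\beta\sqrt{1-\delta^2}$, and $\sum_{k\le N}\mu_k^2\le(1-\beta^2)^{-1}\le1/\alpha$. The step $-\xi_{\delta\mu_k}$ equals $\mu_k$ with probability $\alpha$, and it gives $1-B(\mu_k)\le\beta(1-B(\mu_{k+1}))$. Therefore
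\[
\frac{1-B(\lambda)}\lambda\le\frac{1-B(\mu_N)}{\mu_N}\prod_{k<N}(1-\delta^2\mu_k^2)^{-1/2}\le\frac12+C\alpha .
\]
So $G\le B+C\alpha\le(1+4C\alpha)B$ on $[0,1]$.

\smallskip
\emph{The range $1\le\lambda\le r+1$.} The step $\xi_\delta$ gives $B(\lambda)\ge\beta B(\lambda_\delta)$. Put $q=\sqrt{1-\delta^2}$ and $\Lambda=\delta/(1-q)$. Then $\Lambda-\lambda_\delta=(\Lambda-\lambda)/q$. So the map $\lambda\mapsto\lambda_\delta$ reaches $[0,1]$ after $\lceil\ln\frac{\Lambda-\lambda}{\Lambda-1}/\ln q\rceil$ iterations. Since $\Lambda=2r+O(\delta)$ and $\ln\beta/\ln q=2r-1+O(\delta)$, we get
\[
B(\lambda)\ge\frac{\beta^2}2\Bigl(\frac{\Lambda-\lambda}{\Lambda-1}\Bigr)^{\ln\beta/\ln q}
=e^{O(\delta)}\cdot\frac12\Bigl(\frac{2r-\lambda}{2r-1}\Bigr)^{2r-1}.
\]
This is the claim for $\lambda\le r$. On $[r,r+1]$, both $G$ and the last power have logarithmic derivative $-2+O(\delta)$, by Lemma \ref{l:const}. So the claim holds there too.

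\smallskip
\emph{The range $\lambda>r+1$.} If $r=1$, normalized Rademacher sums and the central limit theorem show that $B$ dominates the standard Gaussian tail. That tail is at least $G/C$.

Let $r>1$. We use Cram\'er's change of measure, with step sizes that depend on the current position. Let $s_1,s_2,\dots$ be independent copies of $\xi_a$. Following \eqref{us}, define
\[
U_0=\lambda^2,\qquad U_{k}=U_{k-1}-h(s_k)+\frac{s_k^2(1-s_k)^2}{U_{k-1}-s_k^2},
\]
up to the first time $T$ at which $U_T\le(r+1)^2$. The steps $s_k/\sqrt{U_{k-1}}$ have modulus less than $1$, and $U_k\ge r^2+2r$ for $k\le T$. Iterating \eqref{bellman} gives
\begin{equation}\label{hit}
B(\lambda)\ge|\{T<\infty\}|\cdot B(r+1).
\end{equation}

Now let $\tE$ refer to the measure under which the $s_k$ are independent and have the tilted distribution. Since $\gamma/(2c)\le r$, the function
\[
\Theta(u):=cu+\frac\gamma2\ln\Bigl(u-r^2-\frac\gamma{2c}\Bigr)
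\]
is increasing and concave on $[r^2+2r,\infty)$, and $\Theta(u)\ge cu$ there. By \eqref{mom1} and \eqref{mom2}, before time $T$ we have
\[
\tE(U_{k+1}-U_k\mid s_1,\dots,s_k)\le-\sigma+\frac{\gamma\sigma}{2c(U_k-r^2)}=-\frac{c\sigma}{\Theta'(U_k)} .
\]
By concavity, $\Theta(U_{k\wedge T})+c\sigma(k\wedge T)$ is a supermartingale for the tilted measure. Hence
\[
c\sigma\,\tE T\le\Theta(\lambda^2)-\Theta(r^2+2r)\le c\bigl(\lambda^2-(r+1)^2+1\bigr)+\gamma\ln\lambda .
\]
In particular, $T$ is finite almost surely for that measure. By Jensen's inequality and Wald's identity,
\begin{align*}
|\{T<\infty\}|=\tE\exp\Bigl(-c\sum_{k\le T}h(s_k)\Bigr)&\ge e^{-c\sigma\tE T}\\
&\ge e^{-c}(r+1)^{-\gamma}\frac{G(\lambda)}{G(r+1)} .
\end{align*}
Lemma \ref{l:const} gives $c+\gamma\ln(r+1)\le C\alpha$. So \eqref{hit} and the bound already proved at $r+1$ complete the proof of Theorem \ref{t:main}.\hfill\qed

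\subsection{Proof of Theorem \ref{t:limit}}
Let $r>1$, and suppose first that the number
\[
\omega:=-\frac{h(-ra)}{h(a)}=\frac{r(2+ra)}{2-a}
\]
is irrational. Put $R(u)=B(\sqrt u)/G(\sqrt u)$ and $\ell=\liminf_{u\to\infty}R(u)$. By Theorem \ref{t:main}, $R$ is bounded and $\ell>0$.

For fixed $s$ and $u\to\infty$ we have $u_s=u-h(s)+o(1)$ and $G(\sqrt{u_s})/G(\sqrt u)\to\f(s)$. So \eqref{bellman} gives
\begin{equation}\label{superharm}
R(u)\ge\tE R(u_{\xi_a})-o(1).
\end{equation}
Call a sequence $v_k\to\infty$ \emph{minimizing} if $R(v_k)\to\ell$, and fix one such sequence. Both values of $\xi_a$ have positive tilted probability. So \eqref{superharm} forces the sequences $(v_k)_a$ and $(v_k)_{-ra}$ to be minimizing too. By induction, for every $x$ in
\[
\Gamma:=\{(j\omega-i)h(a):\ i,j=0,1,2,\dots\}
\]
there is a minimizing sequence of the form $v_k+x+o(1)$.

Since $\omega$ is irrational, $\Gamma$ is dense in $\R$. Given $\e>0$, cover $[-1,0]$ by finitely many intervals $(x+\e,x+2\e)$ with $x\in\Gamma$. Since $B$ is nonincreasing, $R(v+y)\le e^{2y}R(v)$ for $v\ge r^2$ and $y\ge0$. Therefore
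\[
\limsup_{k\to\infty}\ \sup_{[v_k-1,\,v_k]}R\le e^{4\e}\ell .
\]
Now \eqref{window} with $\mu^2=v_k$ gives $\limsup_{u\to\infty}R(u)\le e^{4\e}\ell$. So $R(u)\to\ell$, and the limit in the theorem equals $\ell\,G(r)r^\gamma e^{cr^2}$. Here $\ell$ and $r^\gamma$ are $e^{O(\alpha)}$, while
\[
G(r)=4^{-r}e^{1+O(\alpha)},\qquad cr^2=r-\tfrac12+O(\alpha).
\]
This gives the stated size of $\kappa_\alpha$.

It remains to see when $\omega$ can be rational. We have
\begin{equation}\label{a-omega}
a=\frac{2(\omega-r)}{\omega+r^2}.
\end{equation}
Fix $\omega$. The right side lies in $(0,1)$ exactly for $\sqrt{\omega+1}-1<r<\omega$. After the substitution \eqref{a-omega}, both expressions in \eqref{def-ac} are real analytic in $r$ on this interval. At its left endpoint $a\to1$, and only the second expression is unbounded. So they agree at no more than countably many points. Thus $\omega$ is rational for at most countably many $\alpha$.

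Finally, let $r\ge2$ be an integer, and suppose that $\omega=k/j$ in lowest terms. By \eqref{a-omega} and \eqref{values}, the numbers $a$, $\f(a)$ and $\f(-ra)$ are rational. Put $z=\f(a)^{1/j}>1$. Then $z^j=\f(a)$ and $z^{-k}=\f(-ra)$, so $z$ is rational. The equation $F(a)=1$ becomes
\[
rz^{j+k}-(r+1)z^k+1=0 .
\]
A rational root of this polynomial has numerator $\pm1$, which contradicts $z>1$.\hfill\qed

\subsection{A discussion}
The constants $c_\alpha$ and $\gamma_\alpha$ are exact for every $\alpha$, but we do not obtain an exact formula for $B_\alpha$. The irregularity found in \cite{NVV} for $\alpha=1/2$ suggests that no simple one exists. The constant $\kappa_\alpha$ is determined here only up to the factor $e^{O(\alpha)}$. We also leave open whether the limit in Theorem \ref{t:limit} exists when $\omega$ is rational. For those $\alpha$, Theorem \ref{t:main} bounds any oscillation by a factor $e^{2C\alpha}$.

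\end{document}
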